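\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\numberwithin{equation}{section}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Remark}[Theorem]{Remark}
\newtheorem{Question}[Theorem]{Question}
\newtheorem{Assumption}[Theorem]{Assumption}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\SL}{\mathrm{SL}}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\Pic}{Pic}
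\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\Ad}{Ad}

\title{The Deligne--Simpson Problem for Real Matrices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine when given conjugacy classes of $\GL_n(\R)$ contain an absolutely irreducible tuple of matrices whose product is the identity. The answer is the same as over $\C$, apart from one family of rigid cases. In that family, all multiplicities are even except those of three pairs of non-real eigenvalues, and the arguments of these eigenvalues satisfy a spherical triangle inequality. No genericity or semisimplicity is assumed. We obtain the solutions from stable filtered Higgs bundles with a perfect symmetric pairing.
\end{abstract}

\section{Introduction}

\subsection{The Deligne--Simpson problem}

Let $\cC_1,\dots,\cC_k$ be conjugacy classes of $\GL_n(\R)$, and let $\cC_i^{\C}$ be the conjugacy class of $\GL_n(\C)$ containing $\cC_i$. Note that $\cC_i=\cC_i^{\C}\cap\GL_n(\R)$.

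\begin{Definition}
A \emph{complex solution} is a tuple of matrices $A_i\in\cC_i^{\C}$ such that
\begin{equation}\label{product}
A_1A_2\cdots A_k=1
\end{equation}
and no non-zero proper subspace of $\C^n$ is invariant under all the $A_i$. It is a \emph{real solution} if $A_i\in\cC_i$ for all $i$.
\end{Definition}

The Deligne--Simpson problem asks when a complex solution exists (see \cite{Si2,Ko}). If one exists, the complex solutions modulo conjugation form a complex manifold of even dimension
\[
d=\sum_{i=1}^k\dim\cC_i-2n^2+2.
\]
The case $d=0$ is called rigid. In this case the complex solution is unique up to conjugation \cite[Theorem 1.1.2]{Ka}.

The answer to the problem is expressed by a root system. List the roots $\xi_{i1},\dots,\xi_{iw_i}$ of the minimal polynomial of $\cC_i$ with multiplicity. Consider the star-shaped graph with central vertex $0$ whose $i$-th leg has the vertices $(i,1),\dots,(i,w_i-1)$. Define a vector $\alpha$ by
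\[
\alpha_0=n,\qquad \alpha_{ij}=\rank\,(A_i-\xi_{i1})\cdots(A_i-\xi_{ij}),\qquad A_i\in\cC_i.
\]
For an integral vector $\beta$, put $\xi^{[\beta]}=\prod_{i,j}\xi_{ij}^{\beta_{i,j-1}-\beta_{ij}}$, where $\beta_{i0}=\beta_0$ and $\beta_{iw_i}=0$. Put $p(\beta)=1-q(\beta)$, where $q$ is the Tits form of the graph. Then $d=2p(\alpha)$.

\begin{Theorem}[\cite{CBS,CBH,Sh,He}]\label{complex}
A complex solution exists if and only if $\alpha$ is a positive root, $\xi^{[\alpha]}=1$, and $p(\alpha)>\sum_jp(\beta_j)$ whenever $\alpha=\sum_j\beta_j$ is a sum of two or more positive roots with $\xi^{[\beta_j]}=1$.
\end{Theorem}

This statement holds for all complex conjugacy classes, and was conjectured by Crawley-Boevey \cite{CB}. Sufficiency is due to Crawley-Boevey and Shaw \cite{CBS}. Necessity is proved in the preprints of Crawley-Boevey and Hubery \cite{CBH}, Shu \cite{Sh} and Hennecart \cite{He}.

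\subsection{Real conjugacy classes}

Write the minimal polynomial of $\cC_i$ as $\prod_{x\in I_i}f_x$, where the $f_x$ are monic irreducible real polynomials, repeated according to multiplicity. We fix an order on $I_i$ and put $I=\bigsqcup_iI_i$. Let $\xi_x$ be the root of $f_x$ whose argument $\varphi_x$ lies in $[0,\pi]$. We call the index $x$ real, non-real or negative if $\xi_x$ is so.

If $x$ is the $l$-th occurrence of its factor in $I_i$, let $m_x$ be the number of Jordan blocks of $\cC_i^{\C}$ with eigenvalue $\xi_x$ and size at least $l$. For a semisimple class, $m_x$ is the multiplicity of $\xi_x$. We put
\[
n_x=m_x\deg f_x,\qquad \nu=\sum_{x\ \mathrm{negative}}m_x.
\]
Thus $\nu$ is the total number of negative eigenvalues, and
\[
\sum_{x\in I_i}n_x=n,\qquad \dim\cC_i=n^2-\sum_{x\in I_i}m_xn_x.
\]

\begin{Definition}\label{spherical}
The tuple $(\cC_1,\dots,\cC_k)$ is \emph{spherical} if
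\begin{enumerate}
\item[(S1)] $d=0$,
\item[(S2)] $m_x$ is odd for exactly three indices $x_1,x_2,x_3\in I$, and these indices are non-real,
\item[(S3)] the angles $\varphi_j=\varphi_{x_j}$ satisfy
\[
\cos^2\varphi_1+\cos^2\varphi_2+\cos^2\varphi_3-2(-1)^{\nu/2}\cos\varphi_1\cos\varphi_2\cos\varphi_3<1.
\]
\end{enumerate}
\end{Definition}

Under (S2), both $n$ and $\nu$ are even. If $4$ divides $\nu$, then (S3) can be written as $\cos(\varphi_1+\varphi_2)<\cos\varphi_3<\cos(\varphi_1-\varphi_2)$. This is equivalent to
\begin{equation}\label{triangle}
\varphi_1<\varphi_2+\varphi_3,\qquad \varphi_2<\varphi_3+\varphi_1,\qquad \varphi_3<\varphi_1+\varphi_2,\qquad \varphi_1+\varphi_2+\varphi_3<2\pi,
\end{equation}
which says that the $\varphi_j$ are the sides of a triangle on the unit sphere.

\subsection{Main results}

Theorem \ref{complex} leaves the following question open.

\begin{Question}\label{question}
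For which conjugacy classes of $\GL_n(\R)$ does a real solution exist?
\end{Question}

There are two possible obstructions. Complex conjugation might act without fixed points on the space of complex solutions modulo conjugation. Moreover, a fixed point might be defined over the quaternions rather than over $\R$. Our main result answers Question \ref{question} completely.

\begin{Theorem}\label{main}
Let $\cC_1,\dots,\cC_k$ be arbitrary conjugacy classes of $\GL_n(\R)$. A real solution exists if and only if a complex solution exists and $(\cC_1,\dots,\cC_k)$ is not spherical.
\end{Theorem}

Together with Theorem \ref{complex}, this is a numerical criterion. In particular, if $d>0$, then a real solution exists as soon as a complex one does.

\begin{Remark}\quad
\begin{itemize}
\item For $n=2$ and $k=3$, Theorem \ref{main} is the classical distinction between triples in $\mathrm{SU}(2)$ and triples in $\SL_2(\R)$. The case $n=2$ is studied further in \cite{BG,Or}. We know of no earlier answer for general $n$. The middle convolution of \cite{Ka,CBS} requires a choice of one eigenvalue from each class, so it does not preserve reality in general.
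\item The binary icosahedral group has two irreducible representations of dimension $4$. The faithful one gives a rigid triple with $\nu=2$ and angles $(\pi/3,\pi/5,3\pi/5)$. The other gives a rigid triple with $\nu=2$ and angles $(2\pi/3,2\pi/5,4\pi/5)$. The left-hand side of (S3) equals $3/4$ and $5/4$, respectively. This agrees with the fact that the first representation is quaternionic and the second is real.
\item One may ask only for irreducibility over $\R$. The additional tuples are the real tuples underlying irreducible complex tuples of size $n/2$ that have no real structure. There are finitely many possibilities for their conjugacy classes. When the complex problem for such classes is solvable, a solution without real structure exists unless the classes are real, rigid and not spherical. Thus Theorem \ref{main} also settles this variant.
\end{itemize}
\end{Remark}

Our method comes from Fujioka's work \cite{Fu} on harmonic metrics for the Hitchin section of rank $3$. Using a theorem of Li and Mochizuki \cite{LM}, he replaces an existence problem with a real structure by a search for stable filtered Higgs bundles with a perfect symmetric pairing. The eigenvalues of the Higgs field allow him to list all Higgs subbundles, and stability becomes a set of inequalities for the weights. In \cite{Fu} the spectral curve is given and the weights vary. Here the weights are prescribed by the angles $\varphi_x$, and we choose the spectral curve. The proof has four steps.
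\begin{itemize}\setlength{\leftskip}{0.7cm}
\item[\bf Step 1] We put generic weights on the local system. By a density theorem of \cite{CBS}, it suffices to find one stable filtered Higgs bundle of the resulting type with a perfect symmetric pairing.
\item[\bf Step 2] We regard spectral curves as curves on a rational surface. We construct filtered Higgs bundles with perfect pairings from vector bundles on these curves, and compute the degrees of their Higgs subbundles.
\item[\bf Step 3] For $d>0$, we show that there is a spectral curve of one of three types. Each type carries a stable object with a symmetric pairing.
\item[\bf Step 4] For $d=0$, we show that a skew-symmetric pairing forces the spectral curve to be twice a rational curve with three marked points. Stability then becomes \eqref{triangle}.
\end{itemize}

Several other ingredients are borrowed. Higgs bundles were applied to the complex problem by Simpson \cite{Si2}, and variation of weights is used by Shu \cite{Sh}. Spectral curves on rational surfaces appear in connection with that problem in \cite{Ra,LL}. The relation of real and quaternionic structures to square roots and to rank $2$ bundles on spectral curves is known over compact Riemann surfaces \cite{Hi,HS}. Our analysis of the linear system follows Saint-Donat's argument for K3 surfaces \cite{SD}; see \cite{Harb} for anticanonical rational surfaces.

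\section{Preliminaries}

From now on we assume that a complex solution exists. In particular, the conditions of Theorem \ref{complex} hold. Taking determinants in \eqref{product}, we see that $\nu$ is even.

Fix a set $\Delta=\{z_1,\dots,z_k\}$ of $k$ points of $\PP^1$. We identify tuples satisfying \eqref{product} with local systems on $\PP^1\setminus\Delta$.

\subsection{Filtered local systems}

\subsubsection{Tuples with flags}

Let $\cZ$ be the complex variety of the following data:
\begin{itemize}
\item matrices $A_i\in\GL_n(\C)$ satisfying \eqref{product},
\item for each $i$, a decreasing $A_i$-invariant flag of $\C^n$ with graded pieces indexed by $I_i$, such that $A_i$ acts on the piece $x$ semisimply with characteristic polynomial $f_x^{m_x}$.
\end{itemize}
This variety is defined over $\R$. A complex solution determines a point of $\cZ$, by taking the images of the successive partial products of the $f_x(A_i)$. We call these flags canonical.

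\begin{Lemma}\label{dense}
The points of $\cZ$ whose tuple is a complex solution contain a Zariski dense open subset of $\cZ$.
\end{Lemma}

\begin{proof}
List the $\xi_{ij}$ in the order of $I_i$, with conjugate roots adjacent. Consider the variety of representations of dimension $\alpha$ of the multiplicative preprojective algebra associated with these data in \cite[Section 8]{CBS}. On the open subset where the arrows pointing to the central vertex are injective, a representation gives a tuple satisfying \eqref{product} and flags on whose graded pieces $A_i$ acts by the scalars $\xi_{ij}$. Every such tuple with flags arises in this way. Merging the pieces for conjugate roots, we obtain a surjective morphism from this open subset to $\cZ$.

Under the conditions of Theorem \ref{complex}, the simple representations form a dense open subset of the variety of representations \cite[Theorem 1.11]{CBS}. They give complex solutions \cite[Section 8]{CBS}. Their image in $\cZ$ is dense and constructible, which proves the lemma.
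\end{proof}

\subsubsection{Generic weights}

Choose real numbers $b_x$, strictly increasing along each $I_i$, with $\sum_xn_xb_x=0$. These conditions define a non-empty open subset of a hyperplane. By avoiding countably many proper subspaces of this hyperplane, we can arrange the following.

\begin{Assumption}\label{generic}
Every $(n'_x)\in\Z^I$ with $\sum_xn'_xb_x=0$ is proportional to $(n_x)$.
\end{Assumption}

We give the graded piece $x$ the weight $b_x$. A point of $\cZ$ then becomes a filtered local system of degree $0$ in the sense of \cite{Si1}. It is \emph{stable} if $\sum_xb_x\dim\Gr_xV'<0$ for every non-zero proper invariant subspace $V'$. A complex solution is stable. Every endomorphism of a stable point that preserves the flags is a scalar.

\begin{Lemma}\label{perturb}
If $\cZ$ has a stable real point, then a real solution exists.
\end{Lemma}

\begin{proof}
For each $i$, the pairs consisting of a matrix $A_i$ and a flag as above form a smooth variety. The variety $\cZ$ is the fiber over $1$ of the multiplication map from the product of these varieties to $\SL_n(\C)$. The image of the differential of this map contains
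\[
\sum_i\Ad(A_1\cdots A_{i-1})\bigl((1-\Ad A_i)\mathfrak{gl}_n+\mathfrak u_i\bigr),
\]
where $\mathfrak u_i$ is the nilradical of the stabilizer of the $i$-th flag. Suppose that a matrix is orthogonal to this space for the trace form. By induction on $i$, it commutes with $A_i$ and preserves the $i$-th flag. At a stable point it is therefore a scalar, so the differential is surjective and $\cZ$ is smooth there.

The real points near a smooth real point are Zariski dense in the irreducible component through it. By Lemma \ref{dense}, one of them gives a real solution.
\end{proof}

\subsection{Filtered Higgs bundles}

\subsubsection{Adapted Higgs bundles}

We use the conventions of \cite{Fu,LM}. A filtered bundle $\cP_*E$ on $(\PP^1,\Delta)$ is a locally free $\cO(*\Delta)$-module $E$ with an increasing right-continuous family of lattices $\cP_aE$, $a\in\R$, at each $z_i$. The lattices satisfy $\cP_{a-1}E=t\cP_aE$, where $t$ is a coordinate centered at $z_i$. We put $\Gr_aE=\cP_aE/\cP_{<a}E$ and
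\[
\deg\cP_*E=\deg\cP_cE-\sum_{i}\sum_{c-1<a\le c}a\dim\Gr_aE_{z_i}.
\]
This does not depend on $c$. One may use different values of $c$ at different points, and also on different local direct summands.

A Higgs field $\theta$ is regular if $\theta=\psi\,dt/t$ near $z_i$, where $\psi$ preserves all the lattices. A filtered Higgs bundle of degree $0$ is stable if all its non-zero proper Higgs subbundles have negative degree. We put
\[
a_x=\frac{\varphi_x}{2\pi}\in\Bigl[0,\frac12\Bigr],\qquad \rho_x=-\frac{b_x}{2}+\frac{\sqrt{-1}}{4\pi}\log|\xi_x|.
\]
The numbers $\rho_x$, $x\in I_i$, are distinct.

\begin{Definition}
A regular filtered Higgs bundle $(\cP_*E,\theta)$ is \emph{adapted} if near each $z_i$ it is a direct sum of filtered Higgs bundles $\cP_*E_x$, $x\in I_i$, such that
\begin{itemize}
\item $\dim\Gr_aE_x=m_x$ if $a\equiv\pm a_x\pmod{\Z}$, and $\Gr_aE_x=0$ otherwise,
\item $(\psi-\rho_x)\cP_aE_x\subset\cP_{<a}E_x$ for all $a$.
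\end{itemize}
In particular, $\rank E_x=n_x$.
\end{Definition}

\begin{Theorem}[Simpson \cite{Si1}]\label{simpson}
Stable filtered local systems of degree $0$ correspond bijectively to stable regular filtered Higgs bundles of degree $0$. Corresponding objects come from one tame harmonic bundle. Its metric defines both filtrations by growth, and is unique up to a positive constant. The construction is compatible with duals.

The part of $\Gr_aE$ where $\psi$ has generalized eigenvalue $\rho$ corresponds to the part of the graded local system with weight $-2\operatorname{Re}\rho$ and generalized eigenvalue $\exp\bigl(2\pi\sqrt{-1}a+4\pi\operatorname{Im}\rho\bigr)$. These two parts have the same Jordan type.
\end{Theorem}

The spectral projections of $\psi$ preserve all the lattices. Hence stable points of $\cZ$, up to conjugation, correspond to stable adapted Higgs bundles of degree $0$.

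\subsubsection{Perfect pairings}

A \emph{pairing} of $(\cP_*E,\theta)$ is a non-degenerate bilinear form $C\colon E\otimes E\to\cO(*\Delta)$ for which $\theta$ is self-adjoint. It is \emph{perfect} if it identifies $\cP_*E$ with the dual filtered bundle. Equivalently, at each $z_i$,
\begin{equation}\label{perfect}
\{u\in E\mid C(u,\cP_aE)\subset\cO\}=\cP_{<1-a}E\qquad\text{for all }a\in\R.
\end{equation}
For $\varepsilon=\pm1$, we call $C$ $\varepsilon$-symmetric if $C(v,u)=\varepsilon C(u,v)$. For $\varepsilon=1$, the next lemma is a form of the correspondence of Li and Mochizuki \cite{LM}. We give a proof since we need both signs.

\begin{Lemma}\label{sign}
Consider a stable point of $\cZ$ and the corresponding filtered Higgs bundle. The following are equivalent.
\begin{itemize}
\item There is an antilinear map $\kappa\colon\C^n\to\C^n$ with $\kappa^2=\varepsilon$ that commutes with the $A_i$ and preserves the flags.
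\item The filtered Higgs bundle has a perfect $\varepsilon$-symmetric pairing.
\end{itemize}
\end{Lemma}

\begin{proof}
Let $h$ be the harmonic metric. The flat connection is the sum of the unitary connection $\nabla_h$ and the self-adjoint form $\theta+\theta^{*h}$.

Given $\kappa$, we regard it as a flat antilinear automorphism. The metric $\overline{h(\kappa\cdot,\kappa\cdot)}$ is harmonic and induces the same filtration, so it is a constant multiple of $h$. Since $\kappa^2=\varepsilon$, the constant is $1$. Hence $\kappa$ preserves $\nabla_h$ and $\theta+\theta^{*h}$, and it exchanges $\theta$ and $\theta^{*h}$. The form
\begin{equation}\label{kappa}
C(u,v)=h(u,\kappa v)
\end{equation}
is therefore $\nabla_h$-parallel and $\varepsilon$-symmetric, and $\theta$ is self-adjoint for it. It gives a holomorphic isometry $E\to E^\vee$, so it is perfect.

Conversely, a perfect pairing is an isomorphism from $(\cP_*E,\theta)$ to $(\cP_*E^\vee,{}^t\theta)$. The dual metric is harmonic for the latter. By uniqueness, we can rescale $C$ so that this isomorphism is an isometry. Then $C$ is $\nabla_h$-parallel, and \eqref{kappa} defines an antilinear isometry $\kappa$ with $\kappa^2=\varepsilon$. It preserves $\nabla_h$ and exchanges $\theta$ and $\theta^{*h}$, so it is flat. Being an isometry, it preserves the flags.
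\end{proof}

\section{Main results}

We prove Theorem \ref{main} in the form of the following two statements. We continue to assume that a complex solution exists.

\begin{Theorem}\label{nonrigid}
If $d>0$, then a real solution exists.
\end{Theorem}

\begin{Theorem}\label{rigid}
If $d=0$, then a real solution exists if and only if $(\cC_1,\dots,\cC_k)$ is not spherical.
\end{Theorem}

Before choosing $\Delta$ and the weights, we may make the following normalization.

\begin{Assumption}\label{parity}
If $m_x$ is even for all real $x$ and the number of indices with odd $m_x$ is odd, then $4$ divides $\nu$.
\end{Assumption}

Indeed, in this situation $n$ is even, and there is an $i$ for which the sum $\mu$ of the $m_x$ over the non-real $x\in I_i$ is odd. Replace $\cC_i$ by $-\cC_i$ and append the class $\{-1\}$. This changes neither $d$ nor the existence of real or complex solutions. If $\nu_i$ is the number of negative eigenvalues of $\cC_i$, then $\nu$ changes by $2n-2\nu_i-2\mu\equiv2\pmod4$. The condition (S2) is unchanged. So is (S3), because an odd number of the three cosines change sign.

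\subsection{Spectral curves}

Let $X_0$ be the projective completion of the total space of $K_{\PP^1}(\Delta)$. Let $\sigma_0$ be its zero section and $\sigma_\infty$ its section at infinity. Near $z_i$ we write the tautological form as $s\,dt/t$. For $x\in I_i$ we put $y=s-\rho_x$ and blow up as follows.
\begin{itemize}
\item If $x$ is real, we blow up the point $t=y=0$. Let $e_x$ be the exceptional curve, and put $\Phi_x=e_x$.
\item If $x$ is non-real, we blow up the same point, and then the intersection of the exceptional curve with the strict transform of the fiber. Let $\Gamma_x$ be the strict transform of the first exceptional curve, and let $e_x$ be the second. Put $\Phi_x=\Gamma_x+2e_x$.
\end{itemize}
Let $\pi\colon X\to\PP^1$ be the resulting rational surface. Sums involving $\Gamma_x$ run over the non-real indices. We have
\[
\Gamma_x^2=-2,\qquad \Gamma_x\cdot e_x=1,\qquad \Gamma_x\cdot\Phi_x=0,\qquad \Phi_x\cdot e_x=-1.
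\]
If $G_i$ is the strict transform of the fiber over $z_i$, then $\pi^*z_i=G_i+\sum_{x\in I_i}\Phi_x$. The divisor of the $2$-form $ds\wedge dt/t$ shows that
\[
K_X=-Y,\qquad Y=2\sigma_\infty+\sum_iG_i.
\]
We put $S=X\setminus Y$.

For real $x$, the functions $t$ and $v=y/t$ are coordinates near $e_x\cap S$. For non-real $x$, a neighborhood of $(\Gamma_x\cup e_x)\cap S$ is covered by the chart $(t,v)$ and the chart $(w,u)$ with
\begin{equation}\label{chart}
t=w^2u,\qquad y=wu,\qquad e_x=\{w=0\},\qquad \Gamma_x=\{u=0\}.
\end{equation}
On this neighborhood, $t$ and $y$ generate the ideal $\cO(-e_x-\Gamma_x)$. The map $(t,y,u)$ to the cone $tu=y^2$ contracts $\Gamma_x$ and is an embedding elsewhere. Its three components generate the ideal of $\Gamma_x$.

We write $\sigma_0$ also for its pullback to $X$, and define a divisor class
\[
D=n\sigma_0-\sum_{x\in I}m_x\Phi_x.
\]
Since $\sigma_0^2=k-2$, we have
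\[
D^2=d-2,\qquad D\cdot e_x=m_x,\qquad D\cdot\Phi_x=n_x,\qquad D\cdot\Gamma_x=D\cdot\sigma_\infty=D\cdot G_i=0.
\]
Numerical and linear equivalence agree on $X$, and we write $\equiv$ for both. By a curve in $S$ we mean a complete curve. An irreducible curve in $S$ is either one of the $\Gamma_x$ or finite over $\PP^1$. In the second case we call it horizontal, and write $\deg\Sigma$ for its degree over $\PP^1$.

\begin{Lemma}\label{member}
The characteristic polynomial of an adapted Higgs bundle defines a member of $|D|$ contained in $S$. Its horizontal part is the strict transform of the spectral curve, with multiplicities.
\end{Lemma}

\begin{proof}
The characteristic polynomial is a section of $\cO(n\sigma_0)$ that does not vanish identically on any component of $Y$. Near the point $t=y=0$ it is a unit times
\[
\det\bigl(y-(\psi-\rho_x)|_{E_x}\bigr)=\sum_{j=0}^{n_x}c_j(t)y^{n_x-j}.
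\]
If $x$ is real, then $\psi-\rho_x$ is divisible by $t$ on $E_x$, so $t^j$ divides $c_j$. If $x$ is non-real, then $(\psi-\rho_x)^2$ is divisible by $t$. The eigenvalues are then $O(|t|^{1/2})$, so $t^{\lceil j/2\rceil}$ divides $c_j$. In both cases the section vanishes along $m_x\Phi_x$.

Subtracting these divisors, we get a member of $|D|$ containing no component of $Y$. It has intersection number $0$ with each such component, so it is disjoint from $Y$.
\end{proof}

A complex solution gives an adapted Higgs bundle. Hence $|D|$ has a member contained in $S$.

\begin{Lemma}\label{class}
Let $\Sigma\subset S$ be an irreducible horizontal curve, and put $\lambda=\deg\Sigma/n$. Then $\Sigma\cdot\Phi_x=\lambda n_x$ for all $x$, and
\begin{equation}\label{classformula}
\Sigma\equiv\lambda D-\frac12\sum_x(\Sigma\cdot\Gamma_x)\Gamma_x,\qquad
D\cdot\Sigma=\lambda D^2,\qquad
\Sigma^2=\lambda^2D^2-\frac12\sum_x(\Sigma\cdot\Gamma_x)^2.
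\end{equation}
\end{Lemma}

\begin{proof}
The trace of the tautological form along $\Sigma\to\PP^1$ is a section of $K_{\PP^1}(\Delta)$. Its residue at $z_i$ is $\sum_{x\in I_i}(\Sigma\cdot\Phi_x)\rho_x$. The real part of the residue theorem gives $\sum_x(\Sigma\cdot\Phi_x)b_x=0$. Since $\sum_{x\in I_i}\Sigma\cdot\Phi_x=\deg\Sigma$, Assumption \ref{generic} gives $\Sigma\cdot\Phi_x=\lambda n_x$.

The two sides of the first formula in \eqref{classformula} now have the same intersection numbers with $\sigma_\infty$, a fiber, the $\Phi_x$ and the $\Gamma_x$. These classes span $\Pic(X)\otimes\Q$. This proves the first formula, and the others follow from it.
\end{proof}

\subsection{Construction of filtered Higgs bundles}

Let $\Sigma\subset S$ be a disjoint union of smooth horizontal curves, each of which has intersection number at most $1$ with every $\Gamma_x$. We also write $\pi$ for the map $\Sigma\to\PP^1$, and put
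\[
\cN_\Sigma=K_\Sigma\otimes\pi^*K_{\PP^1}^{-1}\otimes\cO_X\Bigl(\sum_{x\ \mathrm{negative}}e_x\Bigr)\Big|_\Sigma.
\]
If $\Sigma$ is connected, Lemma \ref{class} gives
\begin{equation}\label{degN}
\deg\cN_\Sigma\equiv\frac{\nu\deg\Sigma}{n}\pmod 2.
\end{equation}

Let $\cF$ be a vector bundle of rank $r$ on $\Sigma$. For each non-real $x$, choose a subspace
\[
\ell_x\subset W_x=\cF(-e_x)/\cF(-e_x-\Gamma_x).
\]
The vector space $W_x$ is the direct sum of the fibers of $\cF(-e_x)$ at the points of $\Sigma\cap\Gamma_x$.

Put $E=(\pi_*\cF)(*\Delta)$, and let $\theta$ be multiplication by the tautological form. Near $z_i$ we have $E=\bigoplus_{x\in I_i}E_x$, where $E_x$ comes from the points of $\Sigma$ on $\Phi_x$. Let $L_x\subset E_x$ be the corresponding summand of $\pi_*\cF$. We define a filtration of $E_x$, with jumps only in $\pm a_x+\Z$, as follows.
\begin{itemize}
\item For every $x$, we put $\cP_{a_x}E_x=L_x$.
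\item For non-real $x$, we let $\cP_{-a_x}E_x=L'_x$ be the inverse image of $\ell_x$ in $L_x(-e_x)$.
\end{itemize}
In the second case $a_x-1<-a_x<a_x$, and
\begin{equation}\label{chain}
tL_x=L_x(-2e_x-\Gamma_x)\subset L_x(-e_x-\Gamma_x)\subset L'_x\subset L_x(-e_x)\subset L_x.
\end{equation}
We denote the resulting filtered Higgs bundle by $E(\cF,\ell)$.

\begin{Lemma}\label{degree}
We have
\begin{equation}\label{degformula}
\deg E(\cF,\ell)=\deg\cF-\frac r2\deg\cN_\Sigma+\sum_{x\ \text{\rm non-real}}a_x(2\dim\ell_x-\dim W_x).
\end{equation}
The Higgs subbundles of $E(\cF,\ell)$ correspond to the subbundles $\cM\subset\cF$, whose ranks may depend on the component of $\Sigma$. The induced filtration is given by intersecting $\ell_x$ with the fibers of $\cM(-e_x)$.
\end{Lemma}

\begin{proof}
We compute the degree with the lattice $\pi_*\cF$. By the Riemann--Roch theorem,
\[
\deg\pi_*\cF=\deg\cF-\frac r2\deg\bigl(K_\Sigma\otimes\pi^*K_{\PP^1}^{-1}\bigr).
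\]
A negative index contributes $-\frac r2\Sigma\cdot e_x$, and the other real indices contribute $0$. For non-real $x$, the chain \eqref{chain} gives
\begin{equation}\label{gr}
\dim\Gr_{-a_x}E_x=r\,\Sigma\cdot e_x+\dim\ell_x,\qquad
\dim\Gr_{a_x}E_x=r\,\Sigma\cdot e_x+\dim W_x-\dim\ell_x.
\end{equation}
This proves \eqref{degformula}.

The tautological form generates the algebra of rational functions on $\Sigma$ over $\C(\PP^1)$. Hence the $\theta$-invariant subspaces of the generic fiber of $E$ are exactly the submodules over this algebra. This gives the description of the Higgs subbundles. The statement on filtrations follows from the definition.
\end{proof}

Suppose that $B\colon\cF\otimes\cF\to\cN_\Sigma$ is a non-degenerate $\varepsilon$-symmetric form. Composing it with the trace map $\pi_*(K_\Sigma\otimes\pi^*K_{\PP^1}^{-1})\to\cO$, we obtain an $\varepsilon$-symmetric pairing $C$ of $E(\cF,\ell)$. Let $H$ be a divisor of $\Sigma$ supported on $\Phi_x$. By duality for the finite map $\pi$, the dual lattice of $L_x(H)$ with respect to $C$ is
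\begin{equation}\label{dual}
tL_x(-H)\quad\text{if $x$ is negative},\qquad L_x(-H)\quad\text{otherwise}.
\end{equation}
For non-real $x$, it follows that $L_x(-e_x)$ and $L_x(-e_x-\Gamma_x)$ are dual with respect to $t^{-1}C$. Hence $t^{-1}C$ induces a non-degenerate $\varepsilon$-symmetric form on $W_x$ with values in $t^{-1}\cO/\cO\cong\C$. The fibers at distinct points of $\Sigma\cap\Gamma_x$ are orthogonal for this form.

\begin{Proposition}\label{construction}
Suppose that $r\deg\Sigma=n$ and that $\ell_x=\ell_x^\perp$ for all non-real $x$. Then $E(\cF,\ell)$ is adapted and of degree $0$, and the pairing $C$ is perfect.
\end{Proposition}

\begin{proof}
Applying Lemma \ref{class} to the components of $\Sigma$, we obtain
\[
D\equiv r\Sigma+\frac r2\sum_x(\Sigma\cdot\Gamma_x)\Gamma_x.
\]
Intersect this with $e_x$. For real $x$ we get $\rank E_x=m_x$. For non-real $x$, both dimensions in \eqref{gr} equal $m_x$, because $\dim\ell_x=\frac r2\Sigma\cdot\Gamma_x$.

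The function $y$ vanishes on $e_x$ if $x$ is real, and on $e_x+\Gamma_x$ if $x$ is non-real. Thus $yL_x\subset tL_x$ in the first case. In the second case \eqref{chain} gives $yL_x\subset L'_x$ and $yL'_x\subset tL_x$. Hence $E(\cF,\ell)$ is adapted.

It suffices to check \eqref{perfect} for $a=\pm a_x$. The lattice $\cP_{<1-a_x}E_x$ is $tL_x$ if $x$ is negative, and $L_x$ otherwise. By \eqref{dual}, it is dual to $L_x$. For non-real $x$, we have $\cP_{<1+a_x}E_x=t^{-1}L'_x$. This is dual to $L'_x$ precisely when $L'_x$ is self-dual for $t^{-1}C$, that is, when $\ell_x=\ell_x^\perp$. So $C$ is perfect. A filtered bundle isomorphic to its dual has degree $0$.
\end{proof}

In the rigid case we will also need a converse to the construction.

\begin{Lemma}\label{converse}
Suppose that $\Sigma$ is connected. Let $(\cP_*E,\theta)$ be an adapted Higgs bundle whose spectral curve is supported on the image of $\Sigma$ in $X_0$. If $\theta$ is generically semisimple, then $(\cP_*E,\theta)$ is of the form $E(\cF,\ell)$.
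\end{Lemma}

\begin{proof}
The reduced equation of the spectral curve annihilates $\theta$. Hence $E$ is a torsion-free module over $(\pi_*\cO_\Sigma)(*\Delta)$. Put $L_x=\cP_{a_x}E_x$, and put $L'_x=\cP_{-a_x}E_x$ for non-real $x$.

If $x$ is real, then $L_x$ is preserved by $t$ and $v=y/t$, and these functions embed the germ of $\Sigma$ along $\Phi_x$. If $x$ is non-real, then $L_x$ and $L'_x$ are preserved by $t$, $y$ and $u=y^2/t$. These functions also embed the germ of $\Sigma$ along $\Phi_x$, by the description after \eqref{chart} and the condition $\Sigma\cdot\Gamma_x\le1$. Thus all these lattices are $\cO_\Sigma$-modules. Since $\Sigma$ is smooth, $E$ and the $L_x$ define a vector bundle $\cF$ on $\Sigma$.

For non-real $x$, we have $(t,y)L_x\subset L'_x$ and $(t,y)L'_x\subset tL_x$. Since $(t,y)=\cO(-e_x-\Gamma_x)$, these inclusions say that
\[
L_x(-e_x-\Gamma_x)\subset L'_x\subset L_x(-e_x).
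\]
Hence $L'_x$ is given by a subspace $\ell_x\subset W_x$.
\end{proof}

\subsection{The non-rigid case}

In this subsection we suppose that $d>0$, so that $D^2\ge0$.

\begin{Lemma}\label{RR}
Let $L$ be a non-zero effective divisor supported in $S$. Then $h^0(L)\ge L^2/2+2$. Equality holds if $L$ is nef and $L^2>0$.
\end{Lemma}

\begin{proof}
Since $\cO(-Y)=K_X$ and $H^0(K_X)=H^1(K_X)=0$, we have $H^0(\cO_Y)=\C$. The section defining $L$ trivializes $\cO(L)|_Y$. Hence the exact sequence
\begin{equation}\label{sequence}
0\longrightarrow\cO(K_X+L)\longrightarrow\cO(L)\longrightarrow\cO_Y\longrightarrow0
\end{equation}
gives $h^0(L)=h^0(K_X+L)+1$. We have $\chi(K_X+L)=L^2/2+1$ and $h^2(K_X+L)=h^0(-L)=0$. This proves the inequality. If $L$ is nef and big, then $h^1(K_X+L)=0$ by the Kawamata--Viehweg vanishing theorem.
\end{proof}

\begin{Proposition}\label{three}
One of the following holds.
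\begin{enumerate}
\item[\rm(a)] There is a smooth connected curve $\Sigma\subset S$ with $\Sigma\equiv D$.
\item[\rm(b)] There is a smooth connected curve $F\subset S$ of genus $1$ with $D\equiv2F$, and $\nu/2$ is odd.
\item[\rm(c)] There are disjoint smooth connected curves $F_1,F_2\subset S$ and a non-real index $x_0$ with $D\equiv2F_j+\Gamma_{x_0}$ for $j=1,2$.
\end{enumerate}
\end{Proposition}

\begin{proof}
The system $|D|$ has a member in $S$. By Lemma \ref{class}, $D$ has non-negative intersection with each component of this member. So $D$ is nef. Write $|D|=|M|+Z$, where $Z$ is the fixed part. Then $Z$ is supported in $S$, and $|M|$ has a member in $S$. By Lemma \ref{RR}, $h^0(M)=h^0(D)\ge2$. Hence $M$ is non-zero and nef, and
\begin{equation}\label{square}
D^2=M^2+M\cdot Z+D\cdot Z
\end{equation}
is a sum of three non-negative terms.

\emph{Case 1: $M^2>0$.} Then $D^2>0$, and Lemma \ref{RR} gives $M^2=D^2$. By \eqref{square}, we have $M\cdot Z=D\cdot Z=0$, and so $Z^2=0$. The Hodge index theorem gives $Z=0$.

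If the general member of $|D|$ were not integral, Bertini's theorem would show that $|D|$ is composed with a pencil. We would then have $D\equiv lH$ and $h^0(D)\le l+1$ for some $l\ge2$. This contradicts $h^0(D)=l^2H^2/2+2$. So the general member $\Sigma$ is integral. It lies in $S$, since disjointness from $Y$ is an open condition.

The dualizing sheaf of $\Sigma$ is $\cO(D)|_\Sigma$. On an integral Gorenstein curve of positive arithmetic genus, the dualizing sheaf is globally generated \cite[Section 1]{Hart}. Since $H^1(\cO_X)=0$, the system $|D|$ has no base points. Its general member is therefore smooth, and (a) holds.

In the remaining cases $M^2=0$. Then $|M|$ has no base points, and its Stein factorization is a fibration of $X$ over $\PP^1$. Let $F$ be a general fiber, so that $M\equiv lF$ and $h^0(M)=l+1$. Since $F\cdot Y=0$, the curve $F$ lies in $S$. It is smooth, connected, horizontal and of genus $1$. Put $\lambda=\deg F/n\le1$.

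\emph{Case 2: $M^2=0$ and $D^2>0$.} Lemma \ref{RR} gives $D^2=2l-2$. We also have $D^2\ge D\cdot M=l\,D\cdot F$ and $D\cdot F=\lambda D^2>0$. Hence $D\cdot F=1$ and $\lambda=1/D^2$. Since $F^2=0$, the last formula of \eqref{classformula} becomes
\[
D^2\sum_x(F\cdot\Gamma_x)^2=2.
\]
As $D^2$ is even, we get $D^2=2$, and $F\cdot\Gamma_x$ equals $1$ for one index $x_0$ and $0$ for the others. Thus $D\equiv2F+\Gamma_{x_0}$, and (c) holds for two general fibers.

\emph{Case 3: $D^2=0$.} By \eqref{classformula}, we have $F\cdot\Gamma_x=0$ for all $x$ and $F\equiv\lambda D$. Let $g$ be the greatest common divisor of the $m_x$. The numbers $\lambda m_x=F\cdot e_x$ are integers, so $g\lambda\in\Z$.

The root $\alpha$ is imaginary with $p(\alpha)=1$. Hence $\delta=\alpha/g$ and all its positive multiples are imaginary roots with $p=1$. The number
\[
\xi^{[\delta]}=\prod_{x\ \mathrm{real}}\xi_x^{m_x/g}\prod_{x\ \text{non-real}}|\xi_x|^{2m_x/g}
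\]
is real and its $g$-th power is $1$, so it equals $(-1)^{\nu/g}$. If it is $1$, then Theorem \ref{complex}, applied to $\alpha=\delta+\dots+\delta$, forces $g=1$. If it is $-1$, then $g$ is even, and the decomposition $\alpha=2\delta+\dots+2\delta$ forces $g=2$. Therefore either $\lambda=1$ and (a) holds, or $\lambda=1/2$ and (b) holds.
\end{proof}

\begin{Proposition}\label{existence}
There is a stable adapted Higgs bundle of degree $0$ with a perfect symmetric pairing.
\end{Proposition}

\begin{proof}
We apply Proposition \ref{construction} in each case of Proposition \ref{three}.

(a) All $W_x$ vanish. By \eqref{degN}, the degree of $\cN_\Sigma$ is even. Choose a line bundle $\cF$ with an isomorphism $B\colon\cF^{\otimes2}\to\cN_\Sigma$. By Lemma \ref{degree}, the resulting Higgs bundle has no non-zero proper Higgs subbundle, so it is stable.

(b) Take $\Sigma=F$. Again all $W_x$ vanish, but now $\deg\cN_F$ is odd. Let $\tau$ be a non-trivial line bundle of order $2$ on $F$. By \cite{At}, there is a unique stable bundle $\cF$ of rank $2$ with determinant $\cN_F\otimes\tau$. Uniqueness gives an isomorphism $\phi\colon\cF\to\cF\otimes\tau$. Its trace vanishes because $H^0(\tau)=0$. Hence $B(u,v)=u\wedge\phi(v)$ is a non-degenerate symmetric form with values in $\cN_F$.

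By Lemma \ref{degree}, a non-zero proper Higgs subbundle comes from a line subbundle $\cM\subset\cF$. Its degree is $\deg\cM-\frac12\deg\cF<0$.

(c) Take $\Sigma=F_1\sqcup F_2$. Intersecting $D\equiv2F_j+\Gamma_{x_0}$ with the $e_x$, we see that $m_x$ is odd exactly for $x=x_0$. By Assumption \ref{parity} and \eqref{degN}, each $\cN_{F_j}$ has even degree. Choose a square root $\cF_j$ of it, and let $\cF$ be the resulting line bundle on $\Sigma$.

We have $F_j\cdot\Gamma_{x_0}=1$, and $F_j\cdot\Gamma_x=0$ for $x\ne x_0$. So the only non-zero $W_x$ is $W_{x_0}$, which is the orthogonal sum of two non-degenerate lines. Let $\ell_{x_0}$ be an isotropic line in it. This line is different from both summands. There are exactly two non-zero proper Higgs subbundles, given by $\cF_1$ and $\cF_2$. By \eqref{degformula}, each has degree $-a_{x_0}<0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{nonrigid}]
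By Proposition \ref{existence}, Theorem \ref{simpson} and Lemma \ref{sign}, there is a stable point of $\cZ$ preserved by an antilinear involution $\kappa$. In a basis of vectors fixed by $\kappa$, it is a real point. Lemma \ref{perturb} now gives a real solution.
\end{proof}

\subsection{The rigid case}

In this subsection we suppose that $d=0$, so that $D^2=-2$. The complex solution $(A_i)$ is unique up to conjugation, so it is conjugate to $(\overline{A_i})$. Thus there is an invertible antilinear map $\kappa$ commuting with the $A_i$. By Schur's lemma, $\kappa$ is unique up to a scalar, and $\kappa^2$ is a real scalar whose sign $\varepsilon$ does not depend on the choice. We normalize $\kappa^2=\varepsilon$. A real solution exists if and only if $\varepsilon=1$.

\begin{Lemma}\label{rational}
Every irreducible horizontal curve in $S$ of degree at most $n$ has degree $n$ or $n/2$. Such a curve $R$ of degree $n/2$ exists if and only if {\rm(S2)} holds. In that case $R\cong\PP^1$, and $R\cdot\Gamma_x$ equals $1$ for $x=x_1,x_2,x_3$ and $0$ otherwise.
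\end{Lemma}

\begin{proof}
A common divisor of the $m_x$ divides $n$, and hence divides the class $D$. Since $D^2=-2$, it equals $1$. So the greatest common divisor of the $n_x$ is $1$ or $2$. The first claim follows, because the numbers $\lambda n_x$ in Lemma \ref{class} are integers.

Suppose that $R$ has degree $n/2$. By \eqref{classformula},
\[
R^2=-\frac12-\frac12\sum_x(R\cdot\Gamma_x)^2.
\]
By adjunction, $R^2=2p_a(R)-2$. Hence $R\cong\PP^1$ and $\sum_x(R\cdot\Gamma_x)^2=3$. So $R\cdot\Gamma_x=1$ for three indices $x_1,x_2,x_3$, and $R\cdot\Gamma_x=0$ for the others. Then $D\equiv2R+\sum_j\Gamma_{x_j}$, and intersecting with the $e_x$ gives (S2).

Conversely, suppose that (S2) holds. Then $L=\frac12\bigl(D-\sum_j\Gamma_{x_j}\bigr)$ is an integral class with $L^2=-2$ and $L\cdot K_X=0$. The bundle $\cO(2L)|_Y$ is trivial. The support of $Y$ is a tree of projective lines, so $H^1(Y,\Z)=0$ and $H^2(Y,\Z)$ is torsion-free. By the exponential sequence, $\Pic(Y)$ is torsion-free. Hence $\cO(L)|_Y$ is trivial, and we have the sequence \eqref{sequence}.

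We claim that $L$ is effective. Otherwise, \eqref{sequence} gives $h^0(K_X+L)=0$ and $h^1(K_X+L)\ge1$. Also $h^2(K_X+L)=h^0(-L)=0$, since $L$ has positive degree on a fiber. This contradicts $\chi(K_X+L)=0$. It follows that $|D|$ has a reducible member.

Now let $\Sigma$ be a horizontal component of a member of $|D|$ contained in $S$. If $\deg\Sigma=n$, then \eqref{classformula} and $\Sigma^2\ge-2$ give $\Sigma\equiv D$. An irreducible curve of negative self-intersection is the only member of its linear system, so this is impossible. Hence $\deg\Sigma=n/2$.
\end{proof}

Suppose that (S2) holds, and write $a_j=a_{x_j}=\varphi_j/2\pi$. By Assumption \ref{parity} and \eqref{degN}, the bundle $\cN_R$ has a square root $\cN_R^{1/2}$.

\begin{Lemma}\label{inequalities}
Suppose that {\rm(S2)} holds. The following are equivalent.
\begin{itemize}
\item There are a bundle $\cF$ on $R$ of rank $2$ and degree $\deg\cN_R$, and lines $\ell_j\subset W_{x_j}$ for $j=1,2,3$, such that $E(\cF,\ell)$ is stable.
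\item The condition {\rm(S3)} holds.
\end{itemize}
\end{Lemma}

\begin{proof}
Write $\cF=\cF_0\otimes\cN_R^{1/2}$ with $\deg\cF_0=0$. We regard $\ell_j$ as a line in the fiber of $\cF_0$ at the point $R\cap\Gamma_{x_j}$. By Lemma \ref{degree}, $E(\cF,\ell)$ has degree $0$. It is stable if and only if every line subbundle $\cM\subset\cF_0$ satisfies
\begin{equation}\label{test}
\deg\cM+\sum_{j\in J}a_j-\sum_{j\notin J}a_j<0,
\end{equation}
where $J$ is the set of $j$ such that $\cM$ passes through $\ell_j$.

Suppose that this holds. Since $h^0(\cF_0)\ge2$, there is a non-zero map $\cO\to\cF_0$ whose value at the first marked point lies in $\ell_1$. Since $h^0(\cF_0(1))\ge4$, there is a non-zero map $\cO(-1)\to\cF_0$ whose values at all three marked points lie in the $\ell_j$. Apply \eqref{test} to the saturations of their images. A zero at a marked point raises the degree by at least $1>2a_j$, which outweighs the possible loss of $j$ from $J$. We obtain
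\[
a_1-a_2-a_3<0,\qquad -1+a_1+a_2+a_3<0.
\]
By symmetry, \eqref{triangle} holds.

Conversely, assume \eqref{triangle}. Take $\cF_0=\cO^{\oplus2}$ with three distinct lines $\ell_j\subset\C^2$. A line subbundle of degree $0$ is constant, so $|J|\le1$ and \eqref{test} holds. For a line subbundle of negative degree, \eqref{test} follows from $a_1+a_2+a_3<1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{rigid}]
We show that $\varepsilon=-1$ if and only if (S2) and (S3) hold.

Suppose that $\varepsilon=-1$. The canonical flags are images of real polynomials in the $A_i$, so $\kappa$ preserves them. By Lemma \ref{sign}, the corresponding stable adapted Higgs bundle $(\cP_*E,\theta)$ has a skew-symmetric pairing. At a general point of $\PP^1$, the generalized eigenspaces of $\theta$ are mutually orthogonal. Hence they are symplectic and of even dimension. So each component of the spectral curve has even multiplicity. By Lemmas \ref{member} and \ref{rational}, the condition (S2) holds, and the spectral curve is twice the image of a curve $R$ as in Lemma \ref{rational}.

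A self-adjoint endomorphism of a symplectic plane is a scalar, so $\theta$ is generically semisimple. By Lemma \ref{converse}, $(\cP_*E,\theta)=E(\cF,\ell)$ for a bundle $\cF$ of rank $2$ on $R$. Since it is adapted, \eqref{gr} shows that each $\ell_{x_j}$ is a line. Since it has degree $0$, \eqref{degformula} gives $\deg\cF=\deg\cN_R$. Lemma \ref{inequalities} now gives (S3).

Conversely, suppose that (S2) and (S3) hold. Take $\cF$ and $\ell$ as in Lemma \ref{inequalities}. Since $R\cong\PP^1$, we have $\det\cF\cong\cN_R$. The exterior product gives a non-degenerate skew-symmetric form $B$, and every line in the symplectic plane $W_{x_j}$ equals its orthogonal complement. By Proposition \ref{construction}, $E(\cF,\ell)$ is a stable adapted Higgs bundle of degree $0$ with a perfect skew-symmetric pairing. By Theorem \ref{simpson} and Lemma \ref{sign}, there is a point of $\cZ$ whose tuple commutes with an antilinear map of square $-1$.

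By Lemma \ref{dense}, this tuple lies in the closure of the set of complex solutions. That set is the conjugation orbit of a single irreducible tuple, so it is closed. Hence the tuple is itself a complex solution, and $\varepsilon=-1$.
\end{proof}

Theorems \ref{nonrigid} and \ref{rigid} together prove Theorem \ref{main}.

\end{document}
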